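\documentclass{amsart}
\usepackage{amssymb}

\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\theta{\vartheta}
\def\phi{\varphi}
\def\epsilon{\varepsilon}
\DeclareMathOperator{\im}{Im}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Expanding networks and partitions of a measure]
{Self-similarly expanding networks and partitions of a measure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Schn\"urer and Schulze showed that exactly one network with a single
$120$ degree triple point expands homothetically under curve
shortening flow out of three given half-lines. We give a short
elementary proof. An explicit substitution straightens the three
curves and turns the angles between their asymptotes into the masses
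of three $120$ degree sectors with respect to a fixed measure.
Existence and uniqueness both follow because a sector loses mass when
it is translated into itself.
\end{abstract}

\maketitle

\section{Introduction}\label{intro sec}

\noindent Three half-lines that leave the origin of the plane do not,
in general, meet at the angles of $120^\circ$ which curve shortening
flow requires at a triple point. By a theorem of O.\,Schn\"urer and
F.\,Schulze \cite{SS}, they are nevertheless the initial condition of
a unique homothetically expanding network which has these angles at
all positive times. The purpose of this paper is to prove that theorem
by elementary calculus.

To state it, we identify $\R^2$ with $\C$. Let
$l_j=\{\rho p_j:\rho\ge0\}$, $|p_j|=1$, $j=1,\,2,\,3$, be distinct
half-lines, numbered counterclockwise with indices modulo $3$. Let
$\gamma_j>0$ be the counterclockwise angle from $l_j$ to $l_{j+1}$, so
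that $\gamma_1+\gamma_2+\gamma_3=2\pi$. We look for maps
$\alpha_j:[0,\infty)\times[0,\infty)\to\C$, with images
$M_t=\bigcup_j\alpha_j([0,\infty),t)$, such that
\begin{itemize}
\item $\alpha_j(u,t)$ is continuous, and on
  $[0,\infty)\times(0,\infty)$ it is smooth with
  $\partial_u\alpha_j\neq0$,
\item at each time, the curves $\alpha_j(\cdot,t)$ are embedded, share
  their start point, and are otherwise disjoint,
\item for $t>0$, their unit tangent vectors at the start point add up
  to zero (the balancing condition),
\item at each time, $|\alpha_j(u,t)|\to\infty$ as $u\to\infty$, and
  $\alpha_j(\cdot,t)$ is asymptotic to $l_j$, i.\,e.\ the Hausdorff
  distance between $\alpha_j([0,\infty),t)\setminus B_R(0)$ and
  $l_j\setminus B_R(0)$ tends to zero as $R\to\infty$,
\item for $u,\,t>0$, the normal part of $\partial_t\alpha_j$ equals
  the curvature vector,
\item $\alpha_j([0,\infty),0)=l_j$,
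\item whenever $0<t_1<t_2$, we have $M_{t_2}=\lambda M_{t_1}$ for some
  $\lambda>1$.
\end{itemize}

\begin{definition}
We call such a family an expanding network for $l_1,\,l_2,\,l_3$.
Expanding networks with the same images $M_t$ are identified.
\end{definition}

\begin{theorem}[Schn\"urer and Schulze]\label{main thm}
For any three distinct half-lines starting at the origin, there is
exactly one expanding network.
\end{theorem}

\noindent Our argument rests on one observation. Let $X$ be one of the
curves at time $1/2$ and let $\theta$ be the angle of its tangent. Then
$$Z=e^{|X|^2/2}\,e^{-i(\theta-\theta(0))}\,X$$
runs along a straight half-line in the initial direction of $X$. A
balanced network thus becomes a triple of half-lines, which cut the
plane into three $120^\circ$ sectors. By Stokes' theorem, the angles
between the asymptotes of the network are the masses of these sectors
with respect to an explicit measure that does not depend on the
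network. So we only have to place the common vertex of the sectors in
such a way that their masses are $\gamma_1,\,\gamma_2,\,\gamma_3$. A
comparison of nested sectors shows that exactly one position does this.

The problem of starting the flow from an unbalanced network was raised
by C.\,Mantegazza, M.\,Novaga, and V.\,Tortorelli \cite{MNT}. The
original proof of Theorem \ref{main thm} first joins every point to
every asymptotic half-line by an expanding curve which depends
continuously on the point. It then finds the triple point with
Brouwer's theorem, and derives uniqueness from a Gau\ss{}-Bonnet
formula \cite[Lemma 5.1]{SS}, which, like our Lemma \ref{mass lem},
expresses a difference of angles as an integral over a region.
R.\,Mazzeo and M.\,S\'aez \cite{MS} obtained existence for any number
of half-lines. They regard the curves as geodesics of the negatively
curved metric $e^{|x|^2}|dx|^2$, as T.\,Ilmanen and B.\,White had done,
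and take limits of size-minimizing flat chains. Uniqueness within a
topological class was shown by M.\,S\'aez \cite{Saez} with an
Allen-Cahn approximation, and by T.\,Ilmanen, A.\,Neves, and
F.\,Schulze \cite[Section 4]{INS} with the second variation of a
renormalized length. See \cite{MNPS} for a survey. Our method is
limited to one triple point. In return, it needs no boundary value
problem, no continuous dependence on the data, no mapping degree, and
no variation of length.

Several ingredients are known. The moving frame coordinates of Section
\ref{one sec} are those of H.\,Halldorsson \cite{Hall}. The first
integral \eqref{first integral} is the expanding counterpart of the one
used by U.\,Abresch and J.\,Langer \cite{AL}, and is Clairaut's
relation for the metric above. The polar equation \eqref{polar eq}
appears in \cite{MS}. Lemma \ref{partition lem} is a special case of a
partition theorem of K.\,Kuratowski and H.\,Steinhaus \cite{KS}, see
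also \cite{RS}. All of these are proved below. What is new, as far as
we know, is the reduction of Theorem \ref{main thm} to a partition
problem by Lemmata \ref{straight lem} and \ref{mass lem}.

Section \ref{eqn sec} passes from the flow to an ordinary differential
equation, whose solutions we straighten in Section \ref{one sec}.
Existence is proved in Section \ref{three sec} and uniqueness in
Section \ref{unique sec}. Appendix \ref{further sec} records two
by-products.

\section{Derivation of the Profile Equation}\label{eqn sec}

\noindent For a curve $X:[0,\infty)\to\C$ parametrized by arc length
$s$, we write $X'=e^{i\theta}$. Its curvature is $\kappa=\theta'$, and
the component of $X$ along the normal $ie^{i\theta}$ is
$\im(Xe^{-i\theta})$. For a smooth function $\lambda(t)>0$, the curves
$\lambda(t)X(s/\lambda(t))$ have normal velocity
$\dot\lambda\im(Xe^{-i\theta})$ and curvature $\kappa/\lambda$. Hence
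they move by curve shortening flow if and only if
\begin{equation}\label{lambda eq}
\kappa=\lambda\dot\lambda\,\im\left(Xe^{-i\theta}\right).
\end{equation}
For $\lambda(t)=\sqrt{2t}$, this is the system
\begin{equation}\label{ode}
X'=e^{i\theta},\qquad\theta'=\im\left(Xe^{-i\theta}\right).
\end{equation}
The definition of an expanding network does not prescribe the scaling
factor, so we check that no other factor occurs.

\begin{lemma}\label{profile lem}
Every expanding network satisfies $M_t=\sqrt{2t}\,M_{1/2}$ for $t>0$,
and the three curves of $M_{1/2}$ solve \eqref{ode}.
\end{lemma}
\begin{proof}
Write $M_t=\lambda(t)M_{1/2}$ with $\lambda(1/2)=1$, and let $P$ be the
triple point of $M_{1/2}$. A dilation respects triple points and
asymptotic directions, so it maps the $j$-th curve of $M_{1/2}$ to the
$j$-th curve of $M_t$. If all three curves are straight, they lie on
the lines containing the $l_j$. Then $P=0$ and $M_t=M_0$, and the claim
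is clear.

Otherwise, pick a curve that is not straight and let $\kappa(s,t)$ be
its curvature at arc length $s$ and time $t$. The smooth function
$F(s,t)=s\int_0^s\kappa^2(\cdot,t)$ grows from $0$ to $\infty$ in $s$,
with $\partial_sF>0$ where $F>0$. So $F(\sigma(t),t)=1$ defines a
smooth function $\sigma$. As $F$ is scaling invariant,
$\lambda(t)=\sigma(t)/\sigma(1/2)$ is smooth. Thus \eqref{lambda eq}
holds on all three curves, and $\kappa\not\equiv0$ forces
$\lambda\dot\lambda$ to be constant. Solutions of \eqref{lambda eq}
that start at the origin are straight, by uniqueness for the initial
value problem, so $P\ne0$. As $t\to0$, the triple point $\lambda(t)P$
tends to a point of $l_1\cap l_2\cap l_3=\{0\}$. Hence
$\lambda(t)\to0$, and $\lambda(t)^2=2t$.
\end{proof}

\section{Straightening one Curve}\label{one sec}

\noindent For given $X(0)$ and $\theta(0)$, the system \eqref{ode} has
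a unique solution. It exists for all $s\ge0$, since
$|\theta'|\le|X|\le|X(0)|+s$. Rotations and reflections that fix the
origin map solutions to solutions. We define
$$E:\C\to\C,\qquad E(x)=e^{|x|^2/2}x.$$
This map is bijective with Jacobian $(1+|x|^2)e^{|x|^2}>0$, so it is an
orientation preserving diffeomorphism.

\begin{lemma}\label{straight lem}
Let $X$ solve \eqref{ode} and set $Z=e^{-i(\theta-\theta(0))}E(X)$. Then
\begin{equation}\label{Z eq}
Z'=\left(1+|X|^2\right)e^{|X|^2/2}\,e^{i\theta(0)}.
\end{equation}
In particular, $Z$ parametrizes the whole half-line that starts at
$E(X(0))$ in the direction $e^{i\theta(0)}$.
\end{lemma}
\begin{proof}
Let $z=Xe^{-i\theta}$. By \eqref{ode}, we have $z=a+i\kappa$ with
$a=\langle X,X'\rangle=\left(|X|^2/2\right)'$, and $z'=1-i\kappa z$.
Therefore
\begin{equation}\label{z eq}
\left(e^{|X|^2/2}z\right)'=e^{|X|^2/2}\bigl(1+(a-i\kappa)z\bigr)
=e^{|X|^2/2}\left(1+|X|^2\right).
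\end{equation}
Now multiply by $e^{i\theta(0)}$.
\end{proof}

\noindent The imaginary part of \eqref{z eq} says that
\begin{equation}\label{first integral}
e^{|X|^2/2}\,\kappa\quad\text{is constant.}
\end{equation}
From this we read off the behavior at infinity.

\begin{lemma}\label{asymp lem}
Let $X$ solve \eqref{ode}. Then
$\theta^\infty=\lim_{s\to\infty}\theta(s)$ exists. With
$p=e^{i\theta^\infty}$, there is $b\in\R$ such that
$X(s)-(s+b)p\to0$ as $s\to\infty$. In particular, $X$ is asymptotic to
the half-line $\{\rho p:\rho\ge0\}$.
\end{lemma}
\begin{proof}
The real part of $z'=1-i\kappa z$ is $a'=1+\kappa^2$. Hence
$|X|\ge a\ge s-|X(0)|$, and $\kappa$ decays exponentially by
\eqref{first integral}. So $\theta$ converges exponentially fast, and
$X(s)-sp$ has a limit $q$. Letting $s\to\infty$ in
$$\kappa=\im\left((X-sp)e^{-i\theta}\right)
+s\sin(\theta^\infty-\theta)$$
gives $\im(q\bar p)=0$, i.\,e.\ $q=bp$ with $b\in\R$. The last claim
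follows because $X-|X|p\to0$ and $|X|$ takes all large values.
\end{proof}

\noindent The next lemma makes our networks embedded.

\begin{lemma}\label{embed lem}
Solutions to \eqref{ode} are injective. Two solutions that leave a
point $P$ in different directions have no other point in common.
\end{lemma}
\begin{proof}
If $P=0$, the solutions are straight. Otherwise we rotate so that
$P>0$. The two solutions with real initial direction run along the real
axis. By reflection, it suffices to show that those with
$0<\theta(0)<\pi$ are, for $s>0$, injective, mutually disjoint, and
contained in the open upper half-plane.

For such a solution, $\kappa<0$ everywhere by \eqref{first integral}.
So $X\neq0$, and we can write $X=e^{v+i\phi}$ with $\phi(0)=0$. Let
$\psi=\theta-\phi$. As $\kappa=-e^v\sin\psi$, the angle $\psi$ stays in
$(0,\pi)$. From $v'+i\phi'=e^{-v}e^{i\psi}$, we get $\phi'>0$ and
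$$\frac{dv}{d\phi}=\cot\psi,\qquad
\frac{d\psi}{d\phi}=-\left(1+e^{2v}\right).$$
The second equation shows that $\phi<\pi$. Thus $X$ is injective and
lies in the open upper half-plane for $s>0$. Moreover,
\begin{equation}\label{polar eq}
v_{\phi\phi}=\left(1+v_\phi^2\right)\left(1+e^{2v}\right).
\end{equation}
If two different solutions $v$ and $\tilde v$ met again at some
$\phi_1>0$, then, after exchanging them if necessary, $v-\tilde v$
would have a positive maximum in $(0,\phi_1)$. But there
\eqref{polar eq} gives $(v-\tilde v)_{\phi\phi}>0$.
\end{proof}

\section{Existence of Three Balanced Curves}\label{three sec}

\noindent We impose the balancing condition from the start and then
adjust the asymptotes. For $w\in\C$ and $j\in\mathbb Z$, let
$(X_j,\theta_j)$ be the solution to \eqref{ode} with
$$X_j(0)=E^{-1}(w),\qquad\theta_j(0)=2\pi j/3.$$
Note that $X_{j+3}=X_j$ and $\theta_{j+3}=\theta_j+2\pi$. Let $Y(w)$ be
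the union of the curves $X_1,\,X_2,\,X_3$. Put $e_j=e^{2\pi ij/3}$ and
let $S_j$ be the closed $120^\circ$ sector spanned by $e_j$ and
$e_{j+1}$. By Lemma \ref{straight lem}, the straightened curves $Z_j$
and $Z_{j+1}$ are the two sides of $w+S_j$.

We define a measure $\mu$ on $\C$ and the masses of the sectors by
$$\mu(A)=\int\limits_{E^{-1}(A)}\frac{2\,dx}{\left(1+|x|^2\right)^2},
\qquad m_j(w)=\mu(w+S_j),$$
where $dx$ is Lebesgue measure on the plane. The measure $\mu$ has a
positive density and total mass $2\pi$. So the functions $m_j$ are
positive and continuous, and $m_1+m_2+m_3=2\pi$.

\begin{lemma}\label{mass lem}
The angles between the asymptotes of $Y(w)$ are
$$\theta_{j+1}^\infty-\theta_j^\infty=m_j(w).$$
\end{lemma}
\begin{proof}
Write points of $\C$ as $\zeta=E(re^{i\tau})$, so that $\tau=\arg\zeta$
and $|\zeta|^2=r^2e^{r^2}$. Consider the one-form
$$\eta=\frac{r^2}{1+r^2}\,d\tau
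=\frac{\im(\bar\zeta\,d\zeta)}{(1+r^2)\,e^{r^2}}.$$
The second expression shows that $\eta$ is smooth on all of $\C$. The
first gives $d\eta=2r(1+r^2)^{-2}\,dr\wedge d\tau$, so
$\mu(A)=\int_Ad\eta$.

Along $Z_j$ we have $r=|X_j|$, and \eqref{Z eq} yields
$\eta(Z_j')=\im\left(\bar X_je^{i\theta_j}\right)=-\theta_j'$. Hence
$$\int\limits_{Z_j}\eta=\theta_j(0)-\theta_j^\infty.$$
We apply Stokes' theorem to $(w+S_j)\cap B_R(w)$ and let $R\to\infty$.
On the circular arc $\zeta=w+Re^{i\omega}$, both $r^2/(1+r^2)$ and
$d\tau/d\omega$ tend to $1$ uniformly, so the contribution of the arc
tends to $2\pi/3$. We obtain
\[m_j(w)=\int\limits_{Z_j}\eta+\frac{2\pi}3-\int\limits_{Z_{j+1}}\eta
=\theta_{j+1}^\infty-\theta_j^\infty.\qedhere\]
\end{proof}

\noindent If $y\in S_j$ and $y\ne0$, then $y+S_j$ is contained in $S_j$
and misses a neighborhood of the origin. Therefore
\begin{equation}\label{mon}
m_j(w+y)<m_j(w)\quad\text{for all }w\in\C\text{ and }
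y\in S_j\setminus\{0\}.
\end{equation}
This monotonicity allows us to prescribe the masses.

\begin{lemma}\label{partition lem}
There exists $w\in\C$ such that $m_j(w)=\gamma_j$ for $j=1,\,2,\,3$.
\end{lemma}
\begin{proof}
The function $f=\min_jm_j/\gamma_j$ is positive and continuous. Each
$w$ lies in some $S_j$, and projecting onto the bisector of $S_j$ shows
that $w+S_j$ has distance at least $|w|/2$ from the origin. So
$f(w)\to0$ as $|w|\to\infty$, and $f$ attains its maximum at some $w$.

Suppose that $m_j(w)/\gamma_j>f(w)$ for some $j$. This strict
inequality persists if we evaluate $m_j$ at $w-\epsilon e_{j+2}$ with
$\epsilon>0$ small. As $e_{j+2}\in S_{j+1}\cap S_{j+2}$, the other two
masses are strictly larger at that point than at $w$, by \eqref{mon}.
Thus $f(w-\epsilon e_{j+2})>f(w)$, a contradiction. So the three
quotients $m_j(w)/\gamma_j$ agree. They equal $1$ because
$\sum_jm_j=2\pi=\sum_j\gamma_j$.
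\end{proof}

\noindent Take $w$ as in Lemma \ref{partition lem} and rotate $Y(w)$
about the origin so that $X_1$ is asymptotic to $l_1$. By Lemma
\ref{mass lem}, each rotated curve, still denoted by $X_j$, is
asymptotic to $l_j$. Set
$$\alpha_j(u,t)=\sqrt{2t}\,X_j\!\left(u/\sqrt{2t}\right)
\quad\text{for }t>0,\qquad\alpha_j(u,0)=up_j.$$
For $t>0$, these maps are smooth with $|\partial_u\alpha_j|=1$. The
curves are balanced, expand homothetically, and move by curve
shortening flow according to \eqref{lambda eq}. By Lemmata
\ref{asymp lem} and \ref{embed lem}, they are properly embedded,
asymptotic to the $l_j$, and disjoint except for their start point.
Finally, $X_j(s)-sp_j$ is bounded by Lemma \ref{asymp lem}. Hence
$|\alpha_j(u,t)-up_j|\le C\sqrt{2t}$, and $\alpha_j$ is continuous up
to $t=0$. This proves the existence statement of Theorem
\ref{main thm}.

\section{Uniqueness}\label{unique sec}

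\noindent Consider any expanding network for $l_1,\,l_2,\,l_3$. By
Lemma \ref{profile lem}, it is determined by $M_{1/2}$, whose curves
solve \eqref{ode}. Three unit vectors with sum zero enclose angles of
$120^\circ$. So $M_{1/2}=Q\,Y(w)$ for some $w\in\C$ and some rotation
$Q$ about the origin, which we choose such that $QX_1$ is the curve
asymptotic to $l_1$. By Lemma \ref{mass lem}, the asymptotes of
$QX_1,\,QX_2,\,QX_3$ follow one another counterclockwise, at positive
angles $m_j(w)$ with sum $2\pi$. They are therefore
$l_1,\,l_2,\,l_3$ in this order, and
$$m_j(w)=\gamma_j\quad\text{for }j=1,\,2,\,3.$$
These equations determine $w$. Indeed, if $\tilde w\ne w$, then
$\tilde w-w$ lies in one of the sectors $S_j$, and \eqref{mon} gives
$m_j(\tilde w)<m_j(w)$. The rotation $Q$ is then determined as well,
since it maps $e^{i\theta_1^\infty}$ to $p_1$. Theorem \ref{main thm}
is proved.

\begin{appendix}
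\section{Further Results}\label{further sec}

\begin{remark}
We have shown that $(m_1,m_2,m_3)$ is a continuous bijection from $\C$
onto the open triangle $\{\gamma_j>0,\ \sum_j\gamma_j=2\pi\}$. It is
proper, since $\min_jm_j\to0$ at infinity, and hence a homeomorphism.
The triple point $P$ of $M_{1/2}$ satisfies $|P|e^{|P|^2/2}=|w|$. So
$|P|$ depends continuously on the angles $\gamma_j$, and it tends to
infinity if and only if the smallest of them tends to zero.
\end{remark}

\begin{remark}
Let $\beta_1,\,\beta_2,\,\beta_3\in(0,\pi)$ have sum $2\pi$. Theorem
\ref{main thm} remains true if, in place of the balancing condition, we
require that the counterclockwise angle from the $j$-th to the
$(j+1)$-st tangent vector be $\beta_j$. Sections \ref{eqn sec} and
\ref{one sec} do not use the angles at the triple point. In Sections
\ref{three sec} and \ref{unique sec}, take
$\theta_{j+1}(0)-\theta_j(0)=\beta_j$ and $e_j=e^{i\theta_j(0)}$. The
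arc in Lemma \ref{mass lem} then contributes $\beta_j$, and the bound
$|w|/2$ in Lemma \ref{partition lem} becomes $|w|\cos(\beta_j/2)$.
Nothing else changes.
\end{remark}
\end{appendix}

\end{document}
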